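\documentclass[11pt,letterpaper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[table]{xcolor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\en}{\operatorname{en}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Tight Bounds for Independent Sets in Vertex-Arrival Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the space needed to approximate the maximum independent set of an $n$-vertex graph in one pass, when each vertex arrives together with its edges to earlier vertices. Cormode, Dark and Konrad proved that a $c$-approximation needs $\Omega(n^2/c^7)$ bits. The best bound known since is $\Omega(n^2/c^5-\log n)$, due to Sundaresan.

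We prove that $\Omega(n^2/c^2)$ bits are necessary for every $c\le n^{1/10}$. This is optimal up to a constant factor. In this range vertex streams are therefore exactly as hard as edge streams for randomized algorithms, and the known lower bound for edge streams improves by a factor of up to $\log^2 n$. The proof shows that a small memory state reveals little more about a planted clique than is contained in the biases of the individual edges.

For every larger $c$ we prove a lower bound of $\Omega(n^2/(c^3\log^4 n))$, by a separate and shorter argument.
\end{abstract}

\section{Introduction}

A streaming algorithm reads its input once and keeps only a small summary of what it has read. For graphs, how small this summary can be depends on how the edges are presented (see the survey \cite{m14}). In an \emph{edge stream} they come in arbitrary order. In an \emph{explicit vertex stream} they come in batches, one for each vertex, joining that vertex to its predecessors.

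The second order can help a great deal. A \emph{maximal} independent set can be found greedily in a vertex stream, but needs $\Omega(n^2)$ bits in an edge stream \cite{cdk}. For \emph{maximum} independent set (MIS), a $c$-approximation in an edge stream takes $n^2/c^2$ bits, up to logarithmic factors \cite{hssw}. Cormode, Dark and Konrad \cite{cdk} showed that quadratic space is also needed in vertex streams when $c$ is constant. Their bound and its later improvements left open whether the vertex order saves a factor polynomial in $c$.

In this paper we show that it saves only a constant factor, for all $c$ up to a fixed power of $n$.

\subsection{Our Contributions}

Let $\alpha(G)$ be the size of a largest independent set of $G$. Figure~\ref{fig:table} compares our results with earlier ones.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|}\hline
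 & \textbf{Earlier lower bound} & \textbf{For $c\le n^{1/10}$} & \textbf{For all $c$}\\\hline\hline
Vertex streams & $\Omega(n^2/c^5-\log n)$ \cite{sun} & \cellcolor{lightgray}$\Theta(n^2/c^2)$ & \cellcolor{lightgray}$\Omega(n^2/(c^3\log^4 n))$\\\hline
Edge streams & $\Omega(n^2/(c^2\log^2 n))$ \cite{hssw} & \cellcolor{lightgray}$\Theta(n^2/c^2)$ & ---\\\hline
\end{tabular}
\caption{Bits of space for a randomized one-pass $c$-approximation to $\alpha(G)$. Shaded entries are new.}\label{fig:table}
\end{figure}

\begin{itemize}
\item \textbf{A tight bound.} For $1\le c\le n^{1/10}$, a $c$-approximation to $\alpha(G)$ in an explicit vertex stream needs $\Omega(n^2/c^2)$ bits (Theorem~\ref{thm:main}). This determines the space complexity in both stream models (Corollary~\ref{cor:tight}). The proof goes through an optimal memory bound for detecting a clique planted in a random multipartite graph (Theorem~\ref{thm:plant}).

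\item \textbf{Larger approximation factors.} For every $c$, the space needed is $\Omega(n^2/(c^3\log^4 n))$ (Theorem~\ref{thm:cubic}). For $c>n^{1/10}$ this improves the earlier bound by a factor of about $c^2$. It remains a factor of about $c$ below the upper bound, and we do not close that gap.
\end{itemize}

\subsection{Problem Definitions}

\begin{definition}[Explicit Vertex Stream]
The vertices of an $n$-vertex graph are presented one at a time, each with the list of its neighbors among the vertices presented before it.
\end{definition}

\begin{definition}[Approximation]
An algorithm \emph{$c$-approximates} $\alpha(G)$ if, on every stream, its output lies in $[\alpha(G)/c,\alpha(G)]$ with probability at least $2/3$.
\end{definition}

An algorithm that finds a $c$-approximate MIS gives such an estimate. Our lower bounds charge only for the bits kept between arrivals, so time, scratch space and random bits are free. Complementing each list exchanges independent sets and cliques, so the bounds also hold for the clique number.

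We write $x_+=\max(x,0)$ and $\log=\log_2$. Mutual information $I$ and relative entropy $D$ are measured in nats.

\subsection{Prior Work}

\paragraph*{Edge Streams}
Halld\'orsson, Sun, Szegedy and Wang \cite{hssw} gave an $\tilde O(n^2/c^2)$ space algorithm based on sampling vertices. They proved lower bounds of $\Omega(n^2/(c^2\log^2 n))$ for $c=\Omega(\log n)$ and $\Omega(n^2/c^4)$ for smaller $c$. Diddapur \cite{did} showed that deterministic algorithms which output a solution need $\Omega(n^2/(c\log n))$ bits when $c\le\sqrt n/(36\log n)$.

\paragraph*{Explicit Vertex Streams}
The $\Omega(n^2/c^7)$ bound of \cite{cdk} uses a multi-party problem called chained index. The conference version of that paper states $\Omega(n^2/c^6)$. Sundaresan \cite{sun} determined the communication complexity of chained index and obtained $\Omega(n^2/c^5-\log n)$, so a further improvement needs a different reduction. Braverman et al.\ \cite{blsvy} proved an $\Omega(n/c^2)$ bound in the model where each vertex arrives with all of its edges.

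\paragraph*{Planted Structures}
Rashtchian et al.\ \cite{rwyz} proved an $\Omega(n^2/k^4)$ bound for detecting a planted $k$-clique in an edge stream. The work closest to ours is by Garg, Hastings, Pabbaraju and Sharan \cite{ghps}. They prove $\tilde\Omega(n^2/k^4)$ for a planted biclique whose rows arrive in a stream, and $\tilde\Omega(n^2/c^3)$ for approximating the largest \emph{biclique} in a vertex stream. These three bounds extend to several passes, whereas ours are for one pass.

\paragraph*{Techniques}
Lemma~\ref{lem:pin} is a form of pinning, or correlation rounding \cite{mon,rt}, proved by an entropy increment as in \cite{tao}. Our use of the cut norm follows \cite{fk}. In Section~\ref{sec:cubic}, truncating likelihoods is in the spirit of Raz \cite{raz}, bounding what a message reveals by hypercontractivity follows \cite{gkkrw}, and the sum of information terms is the one used in \cite{bgw}.

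\section{Maximum Independent Set in Explicit Vertex Streams}

We first introduce a communication problem and derive the streaming bound from its hardness. The rest of the section proves that hardness.

\begin{theorem}\label{thm:main}
For $1\le c\le n^{1/10}$, every one-pass algorithm that $c$-approximates $\alpha(G)$ in explicit vertex streams uses $\Omega(n^2/c^2)$ bits of space.
\end{theorem}

\subsection{Planted Clique Communication Problem}

Let $V$ be the disjoint union of \emph{parts} $V_1,\dots,V_k$, each of size $m$, and write $V_{<j}=V_1\cup\dots\cup V_{j-1}$ and $V_{\le j}=V_{<j}\cup V_j$. A \emph{transversal} is a set with one vertex in each part. In this paper a \emph{matrix} is a symmetric $V\times V$ array with entries in $[-1,1]$ that vanishes on pairs within a part.

A $k$-partite graph is described by a matrix $X$ whose entries between different parts are $+1$ for an edge and $-1$ for a non-edge. Let $X_t$ be the matrix that agrees with $X$ on pairs between $V_t$ and $V_{<t}$ and is zero elsewhere.

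\begin{definition}
In an \emph{$s$-bit protocol}, party $P_t$ holds $X_t$. For $t=1,\dots,k$ it computes an $s$-bit message $M_t$ as a function of $M_{t-1}$ and $X_t$, where $M_0$ is constant.

In the \emph{null distribution} the entries of $X$ between different parts are independent uniform signs. The \emph{advantage} of a protocol on another distribution is the total variation distance between the laws of $M_k$ under that distribution and under the null.

The \emph{planted distribution} is obtained from the null by choosing a uniform transversal and making it a clique.
\end{definition}

\begin{theorem}\label{thm:plant}
There is a constant $\epsilon>0$ such that, for $2\le k\le m^{0.12}$ and $s\le\epsilon m^2\ln^2 m$, every $s$-bit protocol has advantage $o(1)$ on the planted distribution as $m\to\infty$.
\end{theorem}

\begin{lemma}\label{lem:reduction}
Let $km\le n$, and let $\mathcal D$ be a distribution under which $X$ has a clique of size at least $3c\log n$ with probability $1-o(1)$. An $s$-bit streaming algorithm that $c$-approximates $\alpha(G)$ yields an $s$-bit protocol with advantage at least $1/3-o(1)$ on $\mathcal D$.
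\end{lemma}

\begin{proof}
Pad the graph of $X$ with isolated vertices to have $n$ vertices, and let $G$ be its complement. Party $P_t$ feeds the vertices of $V_t$ to the algorithm and passes on its state. The last party also feeds the padding, and reports whether the output is at least $3\log n$.

Under $\mathcal D$ it says yes with probability at least $2/3-o(1)$. Under the null, a clique of size $r=\lceil3\log n\rceil$ exists with probability at most $n^r2^{-\binom r2}=o(1)$, so it says yes with probability at most $1/3+o(1)$. Some fixing of the random bits preserves this difference.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=\lceil3c\log n\rceil$ and $m=\lfloor n/k\rfloor$. Then $k\le n^{0.1+o(1)}$ and $m\ge n^{0.9-o(1)}$, so $k\le m^{0.12}$ for large $n$. Lemma~\ref{lem:reduction} and Theorem~\ref{thm:plant} give $s>\epsilon m^2\ln^2m=\Omega(n^2/c^2)$.
\end{proof}

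\begin{corollary}\label{cor:tight}
For $1\le c\le n^{1/10}$, the one-pass space complexity of $c$-approximating $\alpha(G)$ is $\Theta(n^2/c^2)$ bits, both in explicit vertex streams and in edge streams.
\end{corollary}

\begin{proof}
A vertex stream can be fed to an edge stream algorithm, so it remains to give an upper bound for edge streams. We use vertex sampling as in \cite{hssw}. Keep each vertex with probability $\min(1,20/c)$, and give up if more than $200n/c$ are kept. Store the sample and its adjacency matrix in $O(n+n^2/c^2)$ bits. Output the independence number of the sample, or $1$ if the sample is empty. This suffices if $\alpha(G)\le c$. Otherwise, by Chebyshev's inequality, the sample contains at least $\alpha(G)/c$ vertices of a fixed MIS with probability at least $9/10$. We give up with probability at most $1/10$.
\end{proof}

We now outline the proof of Theorem~\ref{thm:plant}. It must use the fact that old messages are forgotten. If the last party could see all $k$ messages, then $\tilde O(m^2/k)$ bits from each party would describe the subgraph on $\tilde O(m)$ sampled vertices, and this would expose the clique.

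For a matrix $B$ and a transversal $S$, put
\[
G_B(S)=\prod_{\{a,b\}\subseteq S}(1+B_{ab}).
\]
Then $G_X(S)$ is the likelihood ratio, relative to the null, of planting a clique on $S$. We add some side information to $M_t$ to form a variable $W_t$, and show that under the null $\E[G_X\mid W_t]$ is essentially $G_B$ with $B\approx\E[X\mid W_t]$. In other words, the edges of a typical $S$ behave as if they were independent given $W_t$. The sum of the squared entries of $B$ is bounded by the length of $W_t$, however many messages came before. This is where forgetting enters.

The function $G_B$ can be huge on rare transversals, so we work with a truncated version, defined by a sampling process in Section~\ref{sec:sampler}. Section~\ref{sec:average} shows that this process nearly commutes with averaging over $B$, and Section~\ref{sec:induction} completes the proof.

For the rest of this section, $m$ is sufficiently large and $2\le k\le m^{0.12}$. We set
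\begin{gather*}
L=\lfloor10^{-4}\ln m\rfloor,\qquad C=e^{4L},\qquad p=7\cdot10^4,\qquad h=\tfrac14e^{-p}\,m\ln m,\\
\eta=kC^2m^{-1/2},\qquad \delta=k^2C^2\eta .
\end{gather*}
Thus $\ln m\le C\le m^{0.0004}$, $pL/2\ge3\ln m$ and $k\delta=o(1)$. Implied constants are absolute, and may depend on $p$.

\subsection{Sampling a Transversal from a Matrix of Biases}\label{sec:sampler}

The \emph{energy} of $a\in V_j$ in a matrix $B$ is $\en_B(a)=\sum_{b\in V_{<j}}B_{ab}^2$. Let $\|B\|_\square$ be the maximum of $\sum_{a\in V_i,b\in V_j}y_ay'_bB_{ab}$ over $i\ne j$ and all $y,y'$ with entries in $[-1,1]$.

\begin{definition}
A matrix $B$ and a set $H\subseteq V$ form a \emph{regular pair} if
\begin{enumerate}
\item[(R1)] $\|B\|_\square\le3m^{3/2}$;
\item[(R2)] $|H|\le h$, and each part is contained in $H$ or has at least $m/2$ vertices outside $H$;
\item[(R3)] $\en_B(a)\le h$ for every $a\notin H$.
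\end{enumerate}
\end{definition}

For fixed $H$ these conditions are convex in $B$. One should think of $H$ as the vertices about which the protocol may know a lot. The sampler deals with them first.

\paragraph{Weights.}
Fix a regular pair $(B,H)$. For $a\in V_j$ let $\Pre(a)=H\cap V_{<j}$ if $a\in H$, and $\Pre(a)=H\cup V_{<j}$ otherwise. Let $T$ have at most one vertex in each part. We call $(a,T)$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $|T\cap\Pre(a)\cap H|<L$, and
\item[(A2)] either $a\in H$, or $\bigl|\sum_{b\in T\cap V_{\le l}}B_{ab}\bigr|\le L$ for all $l<j$.
\end{enumerate}
Put $w(a,T)=\prod_{b\in T\cap\Pre(a)}(1+B_{ab})$ if $(a,T)$ is admissible, and $w(a,T)=0$ otherwise. Then $0\le w\le e^{2L}\le C$.

\paragraph{The sampler.}
The \emph{cells} of $H$ are $U_j=V_j\cap H$ and $U_{k+j}=V_j\setminus H$ for $j\in[k]$. Let $m_j=m$ and $m_{k+j}=|U_{k+j}|$. Starting from $T_0=\emptyset$, step $r=1,\dots,2k$ forms $T_r$ by adding at most one vertex of $U_r$ to $T_{r-1}$.

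Step $k+j$ is \emph{idle} if $T_{k+j-1}$ already meets $V_j$. An idle step adds nothing, and we put $Z_r=1$. In any other step $r$, adding $a\in U_r$ has weight $w(a,T_{r-1})/m_r$, and adding nothing has weight $1-|U_r|/m_r$. The total weight is
\[
Z_r=1+\frac1{m_r}\sum_{a\in U_r}\bigl(w(a,T_{r-1})-1\bigr).
\]
Each option is taken with probability equal to its weight divided by $\max(1,Z_r)$. With the remaining probability $(1-Z_r)_+$ the run \emph{aborts}. A run that does not abort outputs a transversal, and we write $\nu_{B,H}(S)$ for the probability that it outputs $S$.

If $V_j\subseteq H$ then step $k+j$ is always idle, so (R2) gives $m_r\ge m/2$ in every step that is not idle. Hence
\begin{equation}\label{eq:smooth}
\text{given the past, a step adds any particular vertex with probability at most }2C/m.
\end{equation}
By (A1), a run adds at most $L$ vertices of $H$.

A transversal $S$ determines the sets $T_r=S\cap(U_1\cup\dots\cup U_r)$, and hence totals $Z_r(S)$. For $a\in U_r$ we have $T_{r-1}=S\cap\Pre(a)$. Multiplying the probabilities of the steps gives
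\begin{equation}\label{eq:formula}
\nu_{B,H}(S)=m^{-k}G_B(S)\,\tau_{B,H}(S),\qquad
\tau_{B,H}(S)=\frac{\one[(a,S)\text{ is admissible for all }a\in S]}{\prod_r\max(1,Z_r(S))}\le1 .
\end{equation}

\paragraph{Following a second pair along a run.}
Let $(B',H')$ be another regular pair, which we call the \emph{test pair}, with its own $\Pre'$ and $w'$. Run the sampler for $(B,H)$. A vertex $a\in V_j$ is \emph{cut by step $q$} if $|T_q\cap\Pre'(a)\cap H'|\ge L$, or if $a\notin H'$ and
\[
\Bigl|\sum_{b\in T_q\cap V_{\le l}}B'_{ab}\Bigr|>L\quad\text{for some }1\le l\le\min(j-1,\,q-k).
\]
A cut vertex stays cut, because $T_q\cap V_{\le l}$ does not change after step $k+l$.

Let $\beta_q(a)=B'_{ab}$ if step $q$ adds a vertex $b\in\Pre'(a)$, and $\beta_q(a)=0$ otherwise. Define $F_q(a)=\prod_{i\le q}(1+\beta_i(a))$ if $a$ is not cut by step $q$, and $F_q(a)=0$ if it is. Comparing the definitions,
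\begin{equation}\label{eq:Fw}
F_r(a)=w'(a,T_r)\qquad\text{if $r=2k$, or if $H'=H$ and $a\in U_{r+1}$.}
\end{equation}

If $a$ is not cut by step $q$, then
\begin{equation}\label{eq:interval}
\prod_{q_0<i\le q}(1+\beta_i(a))\le C\qquad\text{for every }0\le q_0\le q .
\end{equation}
For $a\in H'$ this holds because fewer than $L$ factors differ from $1$. For $a\notin H'$, the set of vertices contributing to the product agrees, outside $H\cup H'$, with $T_q\cap(V_{\le l_2}\setminus V_{\le l_1})$ for some $l_1\le l_2\le\min(j-1,(q-k)_+)$. The entries $B'_{ab}$ sum to at most $2L$ over the latter set, and $|T_q\cap(H\cup H')|\le2L$. So the product is at most $e^{4L}$.

It follows that $F_0(a)=1$, that $0\le F_q(a)\le C$, and that
\begin{equation}\label{eq:rec}
F_q(a)=F_{q-1}(a)(1+\beta_q(a))-\Delta_q(a),
\end{equation}
where $0\le\Delta_q(a)\le2C$ and $\Delta_q(a)$ is nonzero only in the step that first cuts $a$.

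In expectations, a quantity that depends on $T_r$ counts as zero if the run aborts in one of its first $r$ steps.

\begin{lemma}\label{lem:estimates}
Run the sampler for a regular pair $(B,H)$, with a regular test pair $(B',H')$. Let $U'$ be a cell of $H'$ and let $0\le r\le2k$.
\begin{enumerate}
\item[(a)] For every $y\in[0,1]^{U'}$, $\ \E\bigl(\frac1m\sum_{a\in U'}y_a(F_r(a)-1)\bigr)_+\le12\eta$.
\item[(b)] The run adds at least $L/2$ vertices of $H\cup H'$ with probability $O(k\eta)$. Moreover, for every $j$, $\ \frac1m\sum_{a\in V_j}\Pr[a\text{ is ever cut}]=O(k\eta)$.
\item[(c)] $\E\bigl|\frac1m\sum_{a\in U'}(F_r(a)-1)\bigr|=O(kC\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\xi_q=\frac1m\sum_{a\in U'}y_aF_{q-1}(a)\beta_q(a)$. By \eqref{eq:rec},
\begin{equation}\label{eq:tele}
\frac1m\sum_{a\in U'}y_a(F_r(a)-1)=\sum_{q\le r}\xi_q-\frac1m\sum_{a\in U'}\sum_{q\le r}y_a\Delta_q(a).
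\end{equation}
The set $\Pre'(a)$ is the same for all $a\in U'$, and $F_{q-1}$ is determined before step $q$. So \eqref{eq:smooth} and (R1) give
\[
\E|\xi_q|\le\frac{2C}{m}\,\E\sum_{b\in U_q}\frac1m\Bigl|\sum_{a\in U'}y_aF_{q-1}(a)B'_{ab}\Bigr|\le6C^2m^{-1/2}.
\]
Thus $\sum_q\E|\xi_q|\le12\eta$. The last sum in \eqref{eq:tele} is nonnegative, which proves (a).

(b) We first prove a tail bound for a fixed function $g:V\to[-p,p]$. Put
\[
\mu_q=\frac2m\Bigl(\sum_{b\in U_q}(e^{g(b)}-1)\Bigr)_+,\qquad
\rho_q=\frac2m\Bigl(\sum_{b\in U_q}e^{g(b)}(w(b,T_{q-1})-1)\Bigr)_+,\qquad \mu=\sum_q\mu_q .
\]
Part (a) with test pair $(B,H)$, together with \eqref{eq:Fw}, gives $\E\rho_q\le24e^p\eta$.

Consider the factor that equals $e^{g(b)}$ if step $q$ adds $b$, equals $1$ if it adds nothing, and equals $0$ if it aborts. In a step that is not idle, its conditional expectation is at most
\[
1-\frac{|U_q|}{m_q}+\frac1{m_q}\sum_{b\in U_q}e^{g(b)}w(b,T_{q-1})\le1+\mu_q+\rho_q .
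\]
Hence $\exp\bigl(\sum_{b\in T_q}g(b)-\sum_{i\le q}(\mu_i+\rho_i)\bigr)$, set to zero after an abort, is a nonnegative supermartingale. Apply the maximal inequality to it, and Markov's inequality to the event $\sum_q\rho_q>1$. If $\mu\le1+\ln m$, we obtain
\begin{equation}\label{eq:tail}
\Pr\Bigl[\exists q:\ \sum_{b\in T_q}g(b)\ge pL/2\Bigr]\le e^{1+\mu-pL/2}+O(k\eta)=O(k\eta).
\end{equation}

For $g=p\one_{H\cup H'}$ we have $\mu\le4e^ph/m=\ln m$. This proves the first claim of (b), and it also bounds the probability that a vertex of $H'$ is cut.

For $a\in V_j\setminus H'$, take $g(b)=\pm pB'_{ab}$ on $V_{<j}$ and $g(b)=0$ elsewhere. Since $e^{px}-1\le px+e^px^2$ for $|x|\le1$, condition (R3) gives
\[
\mu\le d_a+\ln m,\qquad\text{where }\ d_a=\frac{2p}m\sum_q\Bigl|\sum_{b\in U_q\cap V_{<j}}B'_{ab}\Bigr| .
\]
By (R1), $\frac1m\sum_{a\in V_j}d_a\le12pkm^{-1/2}=O(\eta)$. So $d_a\le1$ for all but $O(\eta m)$ vertices $a\in V_j$. If $d_a\le1$, then \eqref{eq:tail} shows that with probability $1-O(k\eta)$ both
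\[
\Bigl|\sum_{b\in T_q\cap V_{<j}}B'_{ab}\Bigr|<L/2\qquad\text{and}\qquad|T_q\cap(H\cup H')|<L/2
\]
hold for all $q$. For $l<j$, the sets $T_{k+l}\cap V_{<j}$ and $T_{k+l}\cap V_{\le l}$ differ only in vertices of $H$. So on this event $a$ is never cut.

(c) Take $y=1$ in \eqref{eq:tele}. Use $\sum_q\Delta_q(a)\le2C\cdot\one[a\text{ is ever cut}]$ and part (b).
\end{proof}

The next lemma says that the sampler rarely aborts, and that its output is hardly affected by the truncation belonging to a different pair.

\begin{lemma}\label{lem:compare}
Let $(B,H)$ and $(B',H')$ be regular pairs.
\begin{enumerate}
\item[(a)] $\sum_S\nu_{B,H}(S)\ge1-O(\delta)$.
\item[(b)] If $\en_{B'}(a)=0$ for all $a\in H\setminus H'$, then $\sum_S\nu_{B,H}(S)\,(1-\tau_{B',H'}(S))=O(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The probability of aborting is $\sum_r\E(1-Z_r)_+$. By \eqref{eq:Fw} and Lemma~\ref{lem:estimates}(c) with test pair $(B,H)$, this is $O(k^2C\eta)$.

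(b) Write $Z'_r(S)$ for the totals of $(B',H')$. Then $1-\tau_{B',H'}(S)$ is at most $\sum_r(Z'_r(S)-1)_+$ plus the indicator that some $(a,S)$ with $a\in S$ is inadmissible for $(B',H')$. The sum has expectation $O(k\eta)$, by \eqref{eq:Fw} and Lemma~\ref{lem:estimates}(a) with $r=2k$.

Condition (A1) fails with probability $O(k\eta)$ by Lemma~\ref{lem:estimates}(b). Suppose that (A2) fails for $a\in S\cap V_j$. Then $a\notin H'$ and $\en_{B'}(a)>0$, so $a\notin H$. Hence $a$ was added in step $k+j$, and it was cut by step $k+j-1$. By \eqref{eq:smooth} and Lemma~\ref{lem:estimates}(b), this has probability $O(kC\eta)$ for each $j$.
\end{proof}

\subsection{Averaging over the Biases}\label{sec:average}

Call a matrix \emph{discrete} if its entries are multiples of $1/m$. Write $A_a$ for the whole row of $a$ in $A$, and $|Y|$ for the size of the alphabet of a random variable $Y$. Put $\lambda=k^2\ln(2m+1)$.

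\begin{lemma}\label{lem:pin}
For every random discrete matrix $A$ there is a random variable $R$, jointly distributed with $A$, such that $\ln|R|\le m^2$ and every finite random variable $Y$ jointly distributed with $(A,R)$ satisfies
\[
\sum_{a\in V}I(Y;A_a\mid R)\le\lambda\ln|Y| .
\]
\end{lemma}

\begin{proof}
Start with a constant $R$. As long as some $Y$ violates the inequality, replace $R$ by $(R,Y)$. By the chain rule, $\sum_aI(R;A_a)\ge\lambda\ln|R|$ holds throughout. The left side is at most $(km)^2\ln(2m+1)=\lambda m^2$, so $\ln|R|\le m^2$. Each replacement at least doubles $|R|$, so the process ends.
\end{proof}

\begin{lemma}\label{lem:average}
Fix $H$, and let $A$ be a random discrete matrix such that $(A,H)$ is always regular. Let $R$ be given by Lemma~\ref{lem:pin}, and let $B=\E[A\mid R]$. Then $(B,H)$ is always regular, and
\[
\E\,\bigl\|\,\E[\nu_{A,H}\mid R]-\nu_{B,H}\,\bigr\|_1=O(\delta).
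\]
\end{lemma}

\begin{proof}
Regularity follows from convexity. Draw $(A,R)$ and run the sampler for $(A,H)$ with fresh randomness. Given $R$, the output has law $\E[\nu_{A,H}\mid R]$. Couple this run, one step at a time, with the sampler for $(B,H)$. Since $T_{r-1}$ determines the run up to that point, it suffices to prove the following for each $r$: given $R$ and $T=T_{r-1}$, the two laws of step $r$ are at expected $\ell_1$ distance $O(\delta/k)$.

Idle steps agree. In any other step, the law of a sampler's move (including the possibility of aborting) is at $\ell_1$ distance $|Z_r-1|$ from its vector of weights. Condition on $(A,R)$ and apply Lemma~\ref{lem:estimates}(c) with test pairs $(A,H)$ and $(B,H)$. This shows that replacing both laws by their weights costs $O(kC\eta)$. Writing $w_A$ and $w_B$ for the two weight functions, it remains to show that
\begin{equation}\label{eq:goal}
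\frac1m\sum_{a\in U_r}\E\,\bigl|\E[w_A(a,T)\mid R,T]-w_B(a,T)\bigr|=O(\delta/k).
\end{equation}
Let $A'$ be a copy of $A$ that, given $R$, is independent of $A$ and of the run. We pass from $A$ to $A'$ and then to $B$.

\paragraph{From $A$ to $A'$.}
The weight $w_A(a,T)\in[0,C]$ depends only on $T$ and the row $A_a$. By Pinsker's inequality,
\[
\E\,\bigl|\E[w_A(a,T)-w_{A'}(a,T)\mid R,T]\bigr|\le C\sqrt{I(T;A_a\mid R)} .
\]
Allowing one extra value for an aborted run, $T$ takes at most $(m+1)^k+1$ values. By Lemma~\ref{lem:pin} and the Cauchy--Schwarz inequality, the contribution to \eqref{eq:goal} is $O\bigl(C\sqrt{\lambda k\ln m/m}\bigr)=O(\delta/k)$.

\paragraph{A covariance bound.}
For a value $z$ of $R$, let $K(z)$ be the maximum of
\[
\sum_{b\in V_i}\bigl|\Cov(f(A),A_{ab}\mid R=z)\bigr|
\]
over $i\in[k]$, $a\in V$ and functions $f$ with values in $[0,C]$. Let $f_z$ attain the maximum, and let $Y$ be a bit with $\Pr[Y=1\mid A,R]=f_R(A)/C$. The entry $A_{ab}$ belongs to the row $A_b$, so Pinsker's inequality gives
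\[
\bigl|\Cov(f_z(A),A_{ab}\mid R=z)\bigr|=C\,\bigl|\Cov(Y,A_{ab}\mid R=z)\bigr|\le C\sqrt{2I(Y;A_b\mid R=z)} .
\]
By Lemma~\ref{lem:pin} and Cauchy--Schwarz,
\begin{equation}\label{eq:cov}
\E K(R)\le C\sqrt{2\lambda m}.
\end{equation}

\paragraph{From $A'$ to $B$.}
Fix $a\in U_r$. Let $\beta_q$ refer to the vertex $a$ and the test pair $(B,H)$, and let $F'_q,\beta'_q,\Delta'_q$ refer to $a$ and the test pair $(A',H)$. Whether $a$ is cut for $B$ by step $r-1$ is determined by $(R,T)$. If it is, we bound the difference of the weights by $C$. If it is not, put $\Pi_q=\prod_{q<i<r}(1+\beta_i)$. This is determined by $(R,T)$, and is at most $C$ by \eqref{eq:interval}. Telescoping $F'_q\Pi_q$ with \eqref{eq:rec} and \eqref{eq:Fw} gives
\[
w_{A'}(a,T)-w_B(a,T)=\sum_{q=1}^{r-1}\Pi_q\bigl(F'_{q-1}(\beta'_q-\beta_q)-\Delta'_q\bigr).
\]
Take expectations given $(R,T)$. The terms $\Delta'_q$ contribute at most $2C^2$ times the conditional probability that $a$ is cut for $A'$. Apply Lemma~\ref{lem:estimates}(b) conditionally on $(A,A',R)$. It shows that the two kinds of cut together contribute $O(C^2k\eta)=O(\delta/k)$ to \eqref{eq:goal}.

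The term $F'_{q-1}(\beta'_q-\beta_q)$ vanishes unless step $q$ adds a vertex $b$. In that case its conditional expectation is $\Cov(f(A'),A'_{ab}\mid R)$, where $f$ is $F'_{q-1}$ viewed as a function of $A'$ with $T_{q-1}$ held fixed. The function $f$ does not depend on $b$. So by \eqref{eq:smooth} and \eqref{eq:cov}, the expected absolute value of this covariance is at most
\[
\frac{2C}m\,\E K(R)=O\bigl(C^2\sqrt{\lambda/m}\bigr).
\]
Multiplying by the bound $C$ on $\Pi_q$ and summing over $q$ gives $O\bigl(k^2C^3\sqrt{\ln m/m}\bigr)=O(\delta/k)$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Hardness of the Planted Problem}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:plant}]
Choose $\epsilon$ so that $\epsilon m^2\ln^2m=h^2/200$. Then $s'=s+2m^2$ is at most $h^2/100$. Fix an $s$-bit protocol. Unless stated otherwise, probabilities and expectations refer to the null distribution.

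\paragraph{Side information.}
We define variables $W_t$, matrices $B_t$ and sets $H_t$, starting from a constant $W_0$, $B_0=0$ and $H_0=\emptyset$. For $t=1,\dots,k$:
\begin{enumerate}
\item Round each entry of $B_{t-1}$ down to a multiple of $1/m$, and add $X_t$. Call the result $A_t$.
\item Let $J_t=\{a\in H_{t-1}:\en_{A_t}(a)>h/4\}$. Let $H_t$ be the union of $V_t$, $J_t$, and all parts with more than $m/2$ vertices in $J_t$.
\item Let $\chi_t=1$ if $(A_t,H_t)$ is regular, and $\chi_t=0$ otherwise.
\item If $\chi_t=1$, apply Lemma~\ref{lem:pin} to the conditional law of $A_t$ given $(M_t,H_t,\chi_t)$. Draw the resulting variable $R_t$ given $A_t$, using fresh randomness. If $\chi_t=0$, let $R_t$ be constant.
\item Put $W_t=(M_t,H_t,\chi_t,R_t)$ and $B_t=\E[A_t\mid W_t]$.
\end{enumerate}
The matrix $B_{t-1}$ is supported on pairs inside $V_{<t}$, so $A_t$ is a discrete matrix and
\begin{equation}\label{eq:GA}
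G_{A_t}\le G_{B_{t-1}}G_{X_t}.
\end{equation}
The variable $W_t$ takes at most $2^{s+km+1}e^{m^2}\le e^{s'}$ values. It is generated from $(W_{t-1},X_t)$ and fresh randomness, and $X_t$ is independent of the past. Hence $\E[X\mid W_{t-1},X_t]=\E[X\mid W_{t-1}]+X_t$, and the expectation of this matrix given $W_t$ is $\E[X\mid W_t]$. By induction, entry by entry,
\begin{equation}\label{eq:close}
\bigl|A_t-\E[X\mid W_{t-1},X_t]\bigr|\le t/m\qquad\text{and}\qquad\bigl|B_t-\E[X\mid W_t]\bigr|\le t/m .
\end{equation}

\paragraph{The pairs are regular.}
We claim that $\Pr[\chi_t=0]=e^{-\Omega(m)}$. The second half of (R2) always holds by construction. Applied to $H_{t-1}$, it also shows that $H_t\subseteq H_{t-1}\cup V_t$.

For (R3), we show by induction that every $a\notin H_t$ has $\sqrt{\en(a)}\le\sqrt h/2+t/k$ in both $A_t$ and $B_t$. For $A_t$ this is clear if $a\in H_{t-1}$, because $a\notin J_t$. If $a\notin H_{t-1}$, it holds because rounding changes $\sqrt{\en(a)}$ by at most $\sqrt{km}/m\le1/k$. The bound passes to $B_t$ by convexity, since $W_t$ determines $H_t$.

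For (R1), Hoeffding's inequality and a union bound over sign vectors show that $\|X\|_\square>2m^{3/2}$ has probability at most $k^24^me^{-2m}$. By Markov's inequality, the conditional probability of this event given $(W_{t-1},X_t)$ is at most $m^{-2}$, except with probability $e^{-\Omega(m)}$. Since $\|X\|_\square\le m^2$ always, convexity and \eqref{eq:close} then give $\|A_t\|_\square\le2m^{3/2}+1+km\le3m^{3/2}$.

It remains to bound $|H_t|$. Except with probability $e^{-s'}$, the variable $W_{t-1}$ takes a value $z$ of probability at least $e^{-2s'}$. Let $x=\E[X\mid W_{t-1}=z]$, viewed as a vector indexed by unordered pairs. By Jensen's inequality,
\[
e^{\|x\|_2^2}\le\E\bigl[e^{\langle x,X\rangle}\bigm|W_{t-1}=z\bigr]\le e^{2s'+\|x\|_2^2/2},
\]
so $\|x\|_2^2\le4s'$. By \eqref{eq:close}, $\sum_{a\in V_{<t}}\en_{A_t}(a)\le8s'+2k^4\le9s'$. Hence $|J_t|\le36s'/h$ and $|H_t|\le m+72s'/h\le h$. This proves the claim.

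\paragraph{Tracking the likelihood ratio.}
Let $g_t(S)=m^{-k}\,\E[G_X(S)\mid W_t]$. The factors of $G_X$ that belong to later parties average to $1$, so the way $W_t$ is generated gives
\[
g_t=\E[g_{t-1}G_{X_t}\mid W_t].
\]
If $\chi_t=1$, put $\nu_t=\nu_{B_t,H_t}$ and $\tilde\nu_t=\nu_{A_t,H_t}$. Otherwise let both be zero. Put $\chi_0=1$ and $\nu_0=\nu_{0,\emptyset}$, which is uniform and so equals $g_0$. We bound $D_t=\E\sum_S(\nu_t(S)-g_t(S))_+$. Pointwise,
\begin{align*}
(\nu_t-g_t)_+\le{}&\bigl(\nu_t-\E[\tilde\nu_t\mid W_t]\bigr)_++\E\bigl[(\tilde\nu_t-\nu_{t-1}G_{X_t})_+\bigm|W_t\bigr]\\
&+\E\bigl[(\nu_{t-1}-g_{t-1})_+G_{X_t}\bigm|W_t\bigr].
\end{align*}
Sum over $S$ and take expectations. The first term contributes $O(\delta)$, by Lemma~\ref{lem:average} applied conditionally on $(M_t,H_t,\chi_t)$. The third contributes $D_{t-1}$, because $G_{X_t}(S)$ has mean $1$ and is independent of $W_{t-1}$.

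For the second term, suppose that $\chi_{t-1}=\chi_t=1$. By \eqref{eq:formula} and \eqref{eq:GA},
\[
\tilde\nu_t\,\tau_{B_{t-1},H_{t-1}}\le m^{-k}G_{B_{t-1}}G_{X_t}\,\tau_{B_{t-1},H_{t-1}}=\nu_{t-1}G_{X_t}.
\]
The vertices of $H_t\setminus H_{t-1}$ lie in $V_t$, and so have energy zero in $B_{t-1}$. Lemma~\ref{lem:compare}(b) therefore gives $\sum_S(\tilde\nu_t-\nu_{t-1}G_{X_t})_+=O(\delta)$. In the remaining cases this sum is at most $1$, and they have probability $e^{-\Omega(m)}$. Thus $D_t\le D_{t-1}+O(\delta)$, and $D_k=O(k\delta)$.

\medskip
Finally, let $\mathcal M$ be any set of messages. The planted distribution has density $m^{-k}\sum_SG_X(S)$ relative to the null. Hence
\[
\Pr_{\text{planted}}[M_k\in\mathcal M]=\E\Bigl[\one[M_k\in\mathcal M]\sum_Sg_k(S)\Bigr]
\ge\E\Bigl[\one[M_k\in\mathcal M]\sum_S\nu_k(S)\Bigr]-D_k .
\]
By Lemma~\ref{lem:compare}(a), the right side is at least $\Pr[M_k\in\mathcal M]-O(k\delta)$. So the advantage is $O(k\delta)=o(1)$.
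\end{proof}

\section{Bounds for Larger Approximation Factors}\label{sec:cubic}

The errors in the previous section are small only when $m$ exceeds a fixed power of $k$. We now give a weaker bound that has no such restriction.

\begin{theorem}\label{thm:cubic}
For every $c\ge1$, every one-pass algorithm that $c$-approximates $\alpha(G)$ in explicit vertex streams uses $\Omega(n^2/(c^3\log^4n))$ bits of space.
\end{theorem}

We hide the clique with random signs, so that a single planted entry, or a single planted row, is unbiased.

\begin{definition}
In the \emph{signed distribution}, choose $\sigma_j\in V_j$ and $y_j,z_j\in\{\pm1\}$ uniformly and independently for $j\in[k]$. Draw $X$ from the null, and then set $X_{\sigma_j\sigma_i}=y_jz_i$ for all $i<j$.
\end{definition}

The vertices $\sigma_j$ with $y_j=z_j=1$ form a clique. Write $\omega=(\sigma,z)$. Given $\omega$, the signed distribution has density $\prod_j\psi_j$ relative to the null, where
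\[
\psi_j(X_j,\omega)=\frac12\sum_{y=\pm1}\prod_{i<j}(1+yz_iX_{\sigma_j\sigma_i})
=\sum_{\substack{N\subseteq[j-1]\\|N|\text{ even}}}\ \prod_{i\in N}z_iX_{\sigma_j\sigma_i}.
\]
Below, $X$ follows the null distribution and $\omega$ is uniform and independent of $X$. Put $\Gamma=2+\log k$, and assume $m\ge\Gamma^2$.

We use Bonami's hypercontractive inequality \cite[Chapter 9]{od}: if $\phi(x)=\sum_T\hat\phi_T\prod_{b\in T}x_b$ is a function of independent uniform signs and $q\ge2$, then $\|\phi\|_q^2\le\sum_T(q-1)^{|T|}\hat\phi_T^2$.

\begin{lemma}\label{lem:mgf}
Let $f$ be a function of $\omega$ with values in $[0,\Gamma]$, and let $\Phi(X_j)=\E_\omega[f\cdot(\psi_j-1)]$. For $0<\Lambda\le m^2/(6\Gamma)$,
\[
\ln\E e^{\Lambda\Phi}\le15\Lambda^2\,\E[f^2]/m^3 .
\]
\end{lemma}

\begin{proof}
For $u\in V_j$ put $\phi_u=\E_\omega[f\cdot(\psi_j-1)\mid\sigma_j=u]$ and $v_u=\E[f^2\mid\sigma_j=u]\le\Gamma^2$. Then $\Phi=\frac1m\sum_u\phi_u$. Each $\phi_u$ has mean zero and depends only on the row of $u$ in $X_j$, so the $\phi_u$ are independent. Also $|\phi_u|\le\Gamma$, because $\psi_j$ is nonnegative and averages to $1$ over $z$.

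For a nonempty even set $N$ and $a\in\prod_{i\in N}V_i$, the coefficient of $\prod_{i\in N}X_{ua_i}$ in $\phi_u$ is
\[
m^{-|N|}\,\E\Bigl[f\prod_{i\in N}z_i\Bigm|\sigma_N=a,\ \sigma_j=u\Bigr].
\]
Write the sum over $a$ of the squares of these coefficients as $m^{-|N|}v_{u,N}$. Jensen's inequality and Parseval's identity in $z$ give $\sum_Nv_{u,N}\le v_u$. Since $|N|\ge2$, hypercontractivity yields $\|\phi_u\|_q^2\le(q/m)^2v_u$ for $2\le q\le m$. Therefore
\[
\E|\phi_u|^q\le(q/m)^q\,v_u\Gamma^{q-2}\qquad\text{for every integer }q\ge2,
\]
where for $q>m$ we use $\E|\phi_u|^q\le\Gamma^{q-2}\E\phi_u^2$. Put $\theta=\Lambda/m$. As $q^q\le e^qq!$ and $e\theta\Gamma/m\le1/2$,
\[
\E e^{\theta\phi_u}\le1+\frac{e^2\theta^2v_u}{m^2}\sum_{i\ge0}\Bigl(\frac{e\theta\Gamma}m\Bigr)^i\le\exp\bigl(15\theta^2v_u/m^2\bigr).
\]
Multiply over $u$, and use $\sum_uv_u=m\,\E[f^2]$.
\end{proof}

\begin{lemma}\label{lem:signed}
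If $m\ge\Gamma^2$, every $s$-bit protocol has advantage at most $1/20+O(\Gamma ks/m^2)$ on the signed distribution.
\end{lemma}

\begin{proof}
Let $\Gamma_t\le\Gamma$ be one plus the number of ones in the binary expansion of $t$. Define functions of $(M_t,\omega)$ by
\[
g_0=1,\qquad\tilde g_t=\E[g_{t-1}\psi_t\mid M_t,\omega],\qquad g_t=\min(\tilde g_t,\Gamma_t).
\]
Let $\ell_t=\E(\tilde g_t-\Gamma_t)_+$ be the mass removed at time $t$. By induction, $g_k$ is at most the true likelihood ratio $\E[\prod_j\psi_j\mid M_k,\omega]$, and the difference between them has mean $\sum_t\ell_t$.

\paragraph{A bound for an interval.}
Let $F$ be a $0/1$-valued function of $(M_t,\omega)$, and let $t'<t$. For $j\le t$, the message $M_t$ is independent of $(M_{j-1},X_j)$ given $M_j$. So $\E[Fg_j]\le\E[F\tilde g_j]=\E[Fg_{j-1}\psi_j]$, and telescoping gives
\[
\E[F\tilde g_t]-\E[Fg_{t'}]\le\sum_{t'<j\le t}\E[Fg_{j-1}(\psi_j-1)].
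\]
In the $j$th term, condition on $(M_{j-1},M_t)$. Then $f=Fg_{j-1}$ is a function of $\omega$ alone, with $f^2\le\Gamma^2F$. Let $\pi$ be the conditional law of $X_j$, and let $\pi_0$ be its null law. Combine Lemma~\ref{lem:mgf} with the inequality $\E_\pi[\Lambda\Phi]\le D(\pi\|\pi_0)+\ln\E_{\pi_0}e^{\Lambda\Phi}$, and average over $(M_{j-1},M_t)$. The $j$th term is at most
\[
I(X_j;M_{j-1},M_t)/\Lambda+15\Lambda\Gamma^2\,\E[F]/m^3 .
\]
The $X_j$ are independent and $M_{j-1}$ is a function of $X_1,\dots,X_{j-1}$. Hence
\[
\sum_jI(X_j;M_{j-1},M_t)\le\sum_jI(X_j;M_t\mid X_1,\dots,X_{j-1})\le s .
\]
So for every $0<\Lambda\le m^2/(6\Gamma)$,
\begin{equation}\label{eq:int}
\E[F\tilde g_t]-\E[Fg_{t'}]\le\frac s\Lambda+\frac{15\Lambda\Gamma^2(t-t')}{m^3}\,\E[F].
\end{equation}

\paragraph{The removed mass.}
Let $d(t)$ be the largest power of two dividing $t$, and put $t'=t-d(t)$. Then $g_{t'}\le\Gamma_{t'}=\Gamma_t-1$. For $F=\one[\tilde g_t>\Gamma_t]$, the left side of \eqref{eq:int} is therefore at least $\ell_t+\E[F]$. Choose $\Lambda$ to be the smaller of $m^2/(6\Gamma)$ and $m^3/(15\Gamma^2d(t))$. The last term of \eqref{eq:int} is then at most $\E[F]$, so
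\[
\ell_t\le6\Gamma s/m^2+15\Gamma^2d(t)s/m^3 .
\]
Since $\sum_{t\le k}d(t)\le k\Gamma$ and $m\ge\Gamma^2$, we get $\sum_t\ell_t\le21\Gamma ks/m^2$.

\medskip
Finally, for a set $\mathcal M$ of messages, apply \eqref{eq:int} with $F=\one[M_k\in\mathcal M]$, $t=k$, $t'=0$ and $\Lambda=m^2/(300k)$. This gives
\[
\Pr_{\text{signed}}[M_k\in\mathcal M]\le\E[F\tilde g_k]+\sum_t\ell_t\le\Pr[M_k\in\mathcal M]+\frac1{20}+\frac{(300+21\Gamma)ks}{m^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The bound is trivial for $c>n^{2/3}$. Otherwise take $k=\lceil15c\log n\rceil$ and $m=\lfloor n/k\rfloor$, so that $m\ge\Gamma^2$ for large $n$. With probability $1-o(1)$, the signed distribution has a clique of size at least $k/5\ge3c\log n$. Lemmas~\ref{lem:reduction} and~\ref{lem:signed} give $s=\Omega(m^2/(k\Gamma))=\Omega(n^2/(c^3\log^4n))$.
\end{proof}

\section{Conclusion}

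For $c\le n^{1/10}$, a one-pass $c$-approximation to the maximum independent set takes $\Theta(n^2/c^2)$ bits, whether the graph arrives by edges or by vertices. For larger $c$, the complexity in vertex streams lies between $n^2/c^3$ and $n^2/c^2$, up to logarithmic factors. We have not optimized the exponent $1/10$. The restriction arises because each party contributes an error of about $k^3/\sqrt m$, and we add these errors over all $k$ parties.

Several questions remain open:
\begin{itemize}
\item Does the $\Omega(n^2/c^2)$ bound for vertex streams hold for larger $c$, and in particular up to $c=\sqrt n$?
\item Does it hold for a constant number of passes?
\item The construction of \cite{cdk} also applies to the chromatic number, but ours does not, since random graphs need many colors. Does a $c$-approximation to the chromatic number in vertex streams need $\Omega(n^2/c^2)$ bits?
\end{itemize}

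\end{document}
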